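# The Fantappiè transform and the joint numerical range: arbitrary convex bodies

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $T=(T_1,\dots,T_n)$ be a tuple of bounded Hilbert space operators, not necessarily commuting, with joint numerical range
$$W(T)=\{(\langle T_1x,x\rangle,\dots,\langle T_nx,x\rangle):\ \|x\|=1\}.$$
Write $u\cdot z=\sum u_jz_j$. The *symmetrized functional calculus* $p\mapsto p_s(T)$ is the linear map on polynomials that sends $(u\cdot z)^d$ to $(u\cdot T)^d$. Its generating function is the Fantappiè kernel $(I-u\cdot T)^{-1}$. The Euler operator
$$E=\frac1{(n-1)!}\prod_{j=1}^{n-1}\Big(j+\sum_l z_l\frac{\partial}{\partial z_l}\Big)$$
carries $(1-u\cdot z)^{-1}$ to $(1-u\cdot z)^{-n}$.

For one operator, B. and F. Delyon [6] proved that $\|p(T)\|\le C_K\|p\|_K$ whenever $W(T)$ lies in a convex body $K$. Crouzeix [4] made the constant absolute, and Crouzeix and Palencia [5] lowered it. The best constant is now known to be $2$, by Jin [7] and Lorist and Schwenninger [8], and by [12] for matrix valued polynomials.

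McCarthy and Putinar [9] extended the Delyons' theorem to tuples, provided that $K\subset\mathbb C^n$ has $0$ in its interior and is *circular*, that is, $e^{i\theta}K=K$. They bound $\|p_s(T)\|$ by the supremum of $\Gamma p$ on the polar of $K$, where $\Gamma$ is the inverse of an integral operator built from harmonic measure. For the ball, $\Gamma$ is $E$ up to normalization and a constant term. McCarthy and Timoney [10] used the same method for estimates on polydisks. We know of no earlier version of the theorem for general convex bodies.

This article removes the circularity hypothesis and shows that the one operator $E$ serves for all bodies: *if $K$ is any compact convex set with $0$ in its interior, and $W(T)\subseteq K$, then*
$$\|p_s(T)\|\le C\,\|Ep\|_K$$
*for every matrix valued polynomial $p$* (Theorem 5.1). The boundary need not be smooth. The constant depends only on $n$ and on the ratio of the outer and inner radii of $K$ about $0$.

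The order $n-1$ of $E$ cannot be lowered, even for the ball. The analogue of Crouzeix's theorem would be a constant independent of $K$. In Section 6 we show that this is false for every $n\ge2$. A constant independent of $K$ does exist if one uses all derivatives of order at most $n-1$ and allows a logarithm. We do not know whether that logarithm can be removed.

As in [4, 5, 6], we split a Cauchy integral into a double layer potential and a conjugate term. The potential is bounded by a monotonicity formula (Section 2). For circular sets the conjugate term is trivial. In general it is governed by the corners of the planar projections of $K$, and most of the work (Sections 3 and 4) consists in showing that these contribute little when $n\geq 2$.

## 1. Notation and Formulas

Let $n\ge2$. Let $\mathbb B$ be the closed unit ball, $S$ its boundary, and $\sigma$ normalized surface measure. Until Section 6 we assume
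$$\mathbb B\subseteq K\subseteq R\,\mathbb B,\qquad W(T)\subseteq K,$$
and the constants in $\lesssim$, $\asymp$, $O(\cdot)$ depend only on $n$ and $R$. For matrix valued $p$ we replace $T$ by $I\otimes T$, so that the values of $p$ are operators commuting with all $T_j$ and $T_j^*$.

Let $h(u)=\max_{z\in K}\Re\,u\cdot z$. By approximating $K$ from outside, we may assume that $\partial K$ is smooth with positive curvature and that $\overline{W(T)}$ lies in the interior of $K$. No constant will depend on this approximation. For $u\ne0$ put
$$\zeta_j=2\partial_jh,\qquad \lambda=u\cdot\zeta,\qquad A=\lambda-u\cdot T,\qquad L=(\bar\partial_l\zeta_j)_{j,l},\qquad m=\det L .$$
Then $\zeta(u)$ is the point of $\partial K$ at which $h(u)$ is attained, $\Re A>0$, and $L$ is positive definite. For $a,b\in\mathbb C^n$ write
$$[a,b]=\langle L^{-1}a,b\rangle,\qquad [a]=[a,a]^{1/2}.$$
We use the same notation for $n$-tuples of Hilbert space vectors. Directly from the definitions,
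$$\Re\lambda=h,\qquad \partial\bar\lambda=L\bar u,\qquad \partial\lambda=\zeta-L\bar u,\qquad [a,L\bar u]=u\cdot a. \tag{1.1}$$

Two more densities will be needed:
$$\nu=m\operatorname{tr}L^{-1},\qquad \kappa=m\sum_{j=1}^{n-1}[a_j]^2,$$
where $(a_j)$ is an orthonormal basis of $\{a:u\cdot a=0\}$. Thus $m[a]^2\le\nu|a|^2$ always, and $m[a]^2\le\kappa|a|^2$ if $u\cdot a=0$.

The vector field $Z_a=\sum_l(L^{-1}a)_l\bar\partial_l$ satisfies $Z_au=0$, $Z_a\zeta=a$, and $Z_ag=[a,\partial\bar g]$ for scalar $g$. Since $mL^{-1}$ is the adjugate of a Jacobian matrix,
$$\sum_l\bar\partial_l(mL^{-1})_{lj}=0. \tag{1.2}$$
Put $Y=Z_\zeta$. By (1.2), $m(Y+n)g=\sum_l\bar\partial_l\big(g\,(mL^{-1}\zeta)_l\big)$. So, with $du$ denoting Lebesgue measure,
$$\int (Yg+ng)\,m\,du=0\qquad\text{for } g\in C_c^\infty(\mathbb C^n\setminus\{0\}). \tag{1.3}$$
We fix a nonzero smooth radial function $0\le\chi\le1$ supported in the shell $\Sigma=\{1/2\le|u|\le2\}$. For positive homogeneous integrands, integrals over $S$, over $\Sigma$, and against $\chi$ or $\chi^2$ are comparable.

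The Cauchy–Fantappiè formula for convex domains [14, Thm. IV.3.4] says that, for a polynomial $f$ and $z$ interior to $K$,
$$f(z)=2\int_S\frac{f(\zeta)}{(\lambda-u\cdot z)^n}\,m\,d\sigma(u). \tag{1.4}$$
Indeed, Leray's form is the radial contraction of $\bigwedge du_j\wedge\bigwedge d\zeta_j=m\bigwedge du_j\wedge\bigwedge d\bar u_j$. The constant is read off from the ball, where $m=1/2$ on $S$. Taking $f=p$, or taking $f=Ep$ and applying $E^{-1}$, we get
$$p_s(T)=2\int_Sp(\zeta)A^{-n}m\,d\sigma=2\int_S(Ep)(\zeta)\,\lambda^{1-n}A^{-1}m\,d\sigma. \tag{1.5}$$
To justify substituting $T$, replace it by $sT$. The identities hold for small $s$ by power series, and all three terms are real analytic in $s\in[0,1]$.

For a convex function $\varphi$ on $\mathbb C^k$, let $M_\varphi$ be the measure with density $\det(2\partial_j\bar\partial_l\varphi)$. The next estimate is of Chern–Levine–Nirenberg type, and its proof uses Minty's parametrization of a monotone graph.

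**Lemma 1.6.** *Let $\varphi$ be convex on $\mathbb C^k$ and smooth near a bounded measurable set $X$. If*
$$|(v_1-v_2)\cdot(\partial\varphi(v_3)-\partial\varphi(v_4))|\le a\qquad\text{for all }v_1,\dots,v_4\in X,$$
*where $a>0$, then $M_\varphi(X)\le C_k\,a^k$.*

*Proof.* We may assume that $X$ has positive measure. Choose a complex basis from $X-X$ whose determinant is at least half the supremum, and divide it by $\sqrt a$. In these coordinates $M_\varphi(X)$ is unchanged, and both $X$ and $\nabla\varphi(X)$ have diameter $O(\sqrt a)$.

The map $v\mapsto v+\nabla\varphi(v)$ is injective, with Jacobian $\det(I+\operatorname{Hess}\varphi)$. This Jacobian dominates every minor of the positive matrix $\operatorname{Hess}\varphi$. By the Cauchy–Binet formula it therefore dominates the density of $M_\varphi$, up to a constant. The image of $X$ has volume $O(a^k)$. $\square$

## 2. The double layer potential

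Let a subscript $t$ refer to the body $K+t\mathbb B$, where $0<t\le1$, and let $b=\bar u/|u|$. Then $\zeta_t=\zeta+tb$ and $A_t=A+t|u|$. On $S$ we have $L_t\ge L+t/2$, so $m\le m_t$ and $\nu\le2m_1$. Lemma 1.6, applied to $h+|u|$ on $\Sigma$, gives
$$\int_S(m_1+\nu)\,d\sigma\lesssim1. \tag{2.1}$$

Let $D=\partial_t-Z_b$, with $Z_b$ formed from $L_t$. If $g(t,u)$ is smooth and homogeneous of degree $0$ in $u$, and $q$ is a positive integer, then
$$\frac d{dt}\int_SgA_t^{-q}m_t\,d\sigma=\int_S\Big(Dg+\frac{n-q}2[b]_t^2\,g\Big)A_t^{-q}m_t\,d\sigma. \tag{2.2}$$
To see this, note that $DA_t=0$ and $\partial_tm_t=\sum(m_tL_t^{-1})_{lj}\bar\partial_lb_j$. By (1.2),
$$\partial_t(gA_t^{-q}m_t)=(Dg)A_t^{-q}m_t+\sum_l\bar\partial_lX_l,\qquad X=gA_t^{-q}\,m_tL_t^{-1}b .$$
For a field $X$ homogeneous of degree $d$, the divergence theorem gives
$$\int_S\sum_l\bar\partial_lX_l\,d\sigma=\frac{2n-1+d}2\int_Su\cdot X\,d\sigma .$$
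Here $d=1-n-q$, and (2.2) follows.

**Lemma 2.3.** *For $0\le t\le1$,*
$$0\le\int_S\Re(A_t^{-1})\,(m_t+\kappa)\,d\sigma\le C\,I .$$

*Proof.* By (2.2) with $g=q=1$, the operator $\int_S\Re(A_t^{-1})m_t\,d\sigma$ is nondecreasing in $t$. At $t=1$ it is bounded, by (2.1).

This argument also works in dimension $n-1\ge1$. Apply it to the restrictions of $h$ and $u\cdot T$ to the hyperplane $\{u:u\cdot a=0\}$, where $|a|=1$. The density $m$ of the restriction is $m[a]^2$. Averaging over $a$ gives the bound for $\kappa$. $\square$

From now on $0<t\le1$, $x$ is a unit vector, and
$$\Omega=A+t\bar\lambda,\qquad V=\Omega^{-1}x,\qquad H=t^2\|V\|^2 .$$
On $\Sigma$ we have $\Re\Omega\ge th\gtrsim t$. Hence $\|\Omega^{-1}\|\lesssim1/t$ and $\|\Omega^{-1}A_t\|\lesssim1$. Moreover $t\|A_t^{-1}x\|^2\le\Re\langle A_t^{-1}x,x\rangle$ on $S$. So Lemma 2.3 gives
$$H\lesssim1\ \text{ on }\Sigma,\qquad\int_SH\,(m+\kappa)\,d\sigma\lesssim t. \tag{2.4}$$
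Replacing $(K,T,u)$ by $(\{\bar z:z\in K\},T^*,\bar u)$ turns $\Omega$ into $\Omega^*$ and preserves $m,\nu,\kappa$. Thus every estimate for $\Omega$ has a counterpart for $\Omega^*$.

**Lemma 2.5.** *Let $G_j=\Omega^{-1}(\zeta_j-T_j)V$. Then*
$$\int_S[G]^2m\,d\sigma\lesssim t^{-2},\qquad\int_S|YH|\,m\,d\sigma\lesssim1 .$$

*Proof.* Put $U=\Omega^{-1}V$ and $\xi=(1-t)L\bar u+t\zeta$. By (1.1),
$$\partial V=-G+(1-t)\,L\bar u\otimes U,\qquad\bar\partial V=-\bar\xi\otimes U. \tag{2.6}$$
From (1.2) and its conjugate we get an identity of Bochner–Kodaira type:
$$\sum_{j,l}\Big(\bar\partial_l\big((mL^{-1})_{lj}\langle\partial_jV,V\rangle\big)-\partial_j\big((mL^{-1})_{lj}\langle\bar\partial_lV,V\rangle\big)\Big)=m\big([\partial V]^2-[\xi]^2\|U\|^2\big).$$
On the right the terms in $[L\bar u]^2$ cancel, leaving
$$m\Big([G]^2-2(1-t)\Re\langle\Omega^{-1}AV,U\rangle-\big(2t(1-t)h+t^2[\zeta]^2\big)\|U\|^2\Big).$$
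On $\Sigma$ this equals $m[G]^2+O\big(\|V\|^2(m/t+\nu)\big)$. Multiply by $\chi^2$ and integrate the left side by parts. Using (2.6) and $[\partial\chi,L\bar u]=O(1)$, we obtain
$$\int\chi^2[G]^2m\,du\lesssim\int\chi\,[G]\,\|V\|\sqrt{m\nu}\,du+\int_\Sigma\|V\|^2(m/t+\nu)\,du .$$
The last integral is $O(t^{-2})$ by (2.1) and (2.4). The Cauchy–Schwarz inequality now gives the first estimate.

By (2.6), $|YH|\lesssim H/t+[\zeta]^2H+t[\zeta][G]\sqrt H$. So the second estimate follows from the first, (2.1) and (2.4). $\square$

## 3. Herglotz measures on a slice

Our next goal is to improve the trivial bound $\int_SH\nu\,d\sigma\lesssim1$ by a power of $t$. The density $\nu$ is a sum of $n$ principal minors of $L$, and each of these is a Monge–Ampère density on a family of parallel hyperplanes. We describe the last one; the others are treated identically.

Put $k=n-1$. Fix $u_n$ with $0<|u_n|\le2$, write $u=(v,u_n)$, and let $\varphi(v)=h(v,u_n)$. This function on $\mathbb C^k$ is smooth, strictly convex and $R$-Lipschitz. The function
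$$F(v,\omega)=\langle(\omega-u\cdot T)^{-1}x,x\rangle$$
is holomorphic with positive real part on $\{\Re\omega>\varphi(v)\}$. By Herglotz's theorem there are probability measures $\mu_v$ on $\mathbb R$ with
$$F(v,\omega)=\int\frac{d\mu_v(a)}{\omega-\varphi(v)-ia}.$$
We measure their concentration by
$$I(v,\tau)=(\mu_v\times\mu_v)\{(a,a'):|a-a'|\le\tau\}.$$
If the intervals $J_j$ of length $\tau$ partition $\mathbb R$, and $\Re\omega-\varphi(v)\asymp\tau$, then
$$I(v,\tau)\asymp\sum_j\mu_v(J_j)^2\asymp\sum_{j\in\mathbb Z}\big(\tau\,\Re F(v,\omega+ij\tau)\big)^2. \tag{3.1}$$
The second comparison comes from Young's inequality for convolution with $(1+j^2)^{-1}$. In particular $I(v,N\tau)\lesssim N\,I(v,\tau)$ for $N\ge1$.

By a *cube* we mean a dyadic subcube of one of the unit lattice cubes of $\mathbb R^{2k}$ that meet $\{|v|\le2\}$. For a cube $Q$, let $\tau(Q)>0$ be the uniform distance from $\varphi$ to the real affine functions on the concentric triple $3Q$. Put
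$$e(Q)=\int_QI(v,\tau(Q))\,dv .$$
Call $Q$ *regular* if it has a child $Q'$ with $\tau(Q')\ge2^{-10}\tau(Q)$. Note that $3Q'\subseteq2Q$.

The next lemma says that on a regular cube the measures $\mu_v$ cannot all look atomic. Passing from such a loss at each scale to a power saving follows the pattern of Bourgain's theorem on harmonic measure [3]. For related qualitative results on pluriharmonic measures, see [1].

**Lemma 3.2.** *For every cube $Q$, the values $I(v,\tau(Q))$, $v\in2Q$, are mutually comparable. There is $\varepsilon>0$, depending only on $n$, such that for regular $Q$,*
$$e(Q)\lesssim\int_{2Q}\big(I(v,\tau(Q)/\varepsilon)-I(v,\varepsilon\tau(Q))\big)\,dv .$$

*Proof.* Let $\tau=\tau(Q)$, and choose a complex affine $\ell$ with $|\varphi-\Re\ell|\le\tau$ on $3Q$. Replace $\varphi$ by $(\varphi-\Re\ell)/\tau$ and $F$ by $\tau F(v,\ell(v)+\tau\omega)$, and rescale $v$. This translates and dilates each $\mu_v$. We may therefore assume that $Q$ is the unit cube centered at $0$, that $\tau=1$, and that $|\varphi|\le1$ on $3Q$.

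Let $P_j=\Re F(0,2+ij)$. By Harnack's inequality, $\Re F(v,2+ij)\asymp P_j$ on $2Q$. So $I(v,1)\asymp\sum P_j^2$ there, which is the first assertion.

Call $j$ *heavy* if $\int_{2Q}\mu_v([j,j+1))^2dv\ge c_0P_j^2$. We have $\mu_v([j,j+1))\lesssim P_j$. By (3.1), if $c_0$ is small enough, the heavy indices account for a fixed proportion of $\sum P_j^2$. We claim that there is $\varepsilon>0$ such that, for regular $Q$ and heavy $j$,
$$\int_{2Q}(\mu_v\times\mu_v)\Big\{|a-j|\le\tfrac1{2\varepsilon},\ |a'-j|\le\tfrac1{2\varepsilon},\ |a-a'|>\varepsilon\Big\}\,dv\ge\varepsilon P_j^2. \tag{3.3}$$
Summing over heavy $j$ will then prove the lemma, because these sets overlap $O(1/\varepsilon)$ times.

Suppose (3.3) fails for a sequence of data $(\varphi^N,\mu_v^N)$ with $\varepsilon_N\to0$. Translate so that $j=0$, and divide the measures by $P_0$. Then $\int(1+a^2)^{-1}d\mu^N_v\lesssim1$ on $2Q$. The functions
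$$F_q^N(v)=\int(2-\varphi^N(v)-ia)^{-q}\,d\mu^N_v(a),\qquad q=3,4,$$
are uniformly bounded on $2Q$. They are holomorphic, being multiples of $\omega$-derivatives of $F$.

Pass to a subsequence along which the following hold:

- $F_q^N\to F_q$ locally uniformly inside $2Q$;
- $\varphi^N\to\varphi^\infty$ uniformly on $2Q$;
- the integrand in (3.3) tends to $0$ for almost every $v$.

The function $\varphi^\infty$ is convex, and by regularity it is not affine on $2Q$.

For almost every $v$, each vague limit point $\mu$ of $(\mu_v^N)$ has $(\mu\times\mu)\{a\ne a'\}=0$. So $\mu$ is zero or a point mass. Also
$$F_q(v)=\int(2-\varphi^\infty(v)-ia)^{-q}d\mu(a),$$
since the integrand is $o(a^{-2})$. If $F_4\equiv0$, then $\mu_v^N([0,1))\to0$ almost everywhere, and bounded convergence contradicts heaviness. Hence $\{F_4\ne0\}$ is a connected dense open subset of $2Q$.

On this set $\varphi^\infty=2-\Re(F_3/F_4)$ almost everywhere, and so everywhere. A convex harmonic function is affine. Therefore $\varphi^\infty$ is affine on $2Q$, a contradiction. $\square$

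**Proposition 3.4.** *There is $\gamma\in(0,1]$, depending only on $n$, such that for $\rho=2^{-N}$,*
$$\sum\{e(Q):\ Q\text{ has side }\rho,\ \tau(Q)\ge\rho^3\}\lesssim\rho^\gamma .$$

*Proof.* Let $Q_1,Q_2$ have sides $\rho_1\ll\rho_2$, and suppose that $2Q_1$ meets $2Q_2$. A convex function bounded by $\tau$ on $3Q_2$ is $O(\tau/\rho_2)$-Lipschitz on $\frac52Q_2$. Hence $\tau(Q_1)\lesssim(\rho_1/\rho_2)\tau(Q_2)$. So for fixed $v$ the intervals $(\varepsilon\tau(Q),\tau(Q)/\varepsilon]$ with $v\in2Q$ have bounded overlap.

Since $\tau(Q)\le\tau(Q_0)$ when $Q\subseteq Q_0$, Lemma 3.2 gives
$$\sum_{Q\subseteq Q_0,\ Q\text{ regular}}e(Q)\lesssim\int_{2Q_0}I(v,\tau(Q_0)/\varepsilon)\,dv\lesssim e(Q_0).$$
Let $S_j$ be the sum of $e(Q)$ over the regular cubes with exactly $j$ regular strict ancestors. Then $S_0\lesssim1$ and $\sum_{l\ge j}S_l\le C_nS_j$. Hence $S_j$ decays geometrically.

Now let $Q$ have side $\rho$ and $\tau(Q)\ge\rho^3$. The unit cubes have $\tau\lesssim1$, and each irregular ancestor of $Q$ reduces $\tau$ by a factor $2^{10}$. So $Q$ has at most $3N/10+O(1)$ irregular ancestors. For large $N$ it therefore lies in a cube counted in $S_{\lfloor N/2\rfloor}$. As $I$ is nondecreasing in $\tau$, the sum in question is at most $S_{\lfloor N/2\rfloor}$. $\square$

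## 4. Corners

Proposition 3.4 concerns Lebesgue measure, while $M_\varphi$ may be concentrated on a very small set. We now show that such concentration does not occur where the planar set $u\cdot K$ has a corner at $\lambda$.

For $0<r,s\le1$, let $\mathcal Z$ be the set of $u\in\Sigma$ such that
$$r\,|u\cdot(\zeta(u)-z)|\le C_0\big(\Re\,u\cdot(\zeta(u)-z)+s\big)\qquad\text{for all }z\in K. \tag{4.1}$$
The constant $C_0=C_0(n,R)$ will be fixed below. Let $\mathcal Z'=\{v:(v,u_n)\in\mathcal Z\}$. The following proof uses Macbeath regions and their polars, a standard device in the approximation of convex bodies; compare [2].

**Lemma 4.2.** *Let $X\subseteq\mathbb C^k$ be a Borel set, and let $X^+$ be its closed $\sqrt s$-neighborhood. Then*
$$M_\varphi(\mathcal Z'\cap X)\lesssim r^{-k}|X^+|^{1/2}.$$

*Proof.* We may assume $X\subseteq\mathcal Z'$, so that $X^+\subseteq\{|y|\le3\}$. Write $(\cdot\,|\,\cdot)$ for the real inner product on $\mathbb R^{2k}$. Let $\phi=\varphi+|v|^2/2$, with Legendre transform $\phi^*$ and gradient $z_v=\nabla\phi(v)$. Define
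$$\beta(v,z)=\phi(v)+\phi^*(z)-(v|z)\ge0,\qquad P(v)=\{z:\beta(v,z)\le s\},$$
$$N(v)=\{a:|(a|z-z_v)|\le s/2\ \text{ for all }z\in P(v)\}.$$
For $|v|\le3$ the convex sets $P(v)$ lie in a fixed ball. By strong convexity of $\phi$, the set $P(v)$ contains the ball of radius $\sqrt s$ about $z_v$, so $|a|\le\sqrt s$ on $N(v)$. John's ellipsoid theorem gives $|N(v)|\,|P(v)|\gtrsim s^{2k}$.

Let $a\in N(v)$. Since $\beta(v,\cdot)$ is convex and vanishes at $z_v$, we have $|(a|z-z_v)|\le\frac12(s+\beta(v,z))$ for every $z$. Insert this in the identity
$$\beta(v+a,z)=\beta(v,z)-(a|z-z_v)+\beta(v+a,z_v),$$
first with $z=z_{v+a}$ and then with general $z$. The result is
$$\beta(v+a,z_v)\le\tfrac s2,\qquad\tfrac12\beta(v,z)-\tfrac s2\le\beta(v+a,z)\le\tfrac32\beta(v,z)+s. \tag{4.3}$$

For $y\in X^+$ let $X_y=\{v\in X:y\in v+N(v)\}$. If $v,v'\in X_y$, with corresponding points $u,u'$, then (4.3) gives
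$$\Re\,u\cdot(\zeta(u)-\zeta(u'))\le\beta(v,z_{v'})\le2s .$$
By (4.1), $|u\cdot(\zeta(u)-\zeta(u'))|\lesssim s/r$ for all such pairs. Lemma 1.6 now gives $M_\varphi(X_y)\lesssim(s/r)^k$.

By (4.3) again, $P(v)\subseteq\{z:\beta(y,z)\le3s\}$ for $v\in X_y$. By convexity, $|P(v)|\le3^{2k}|P(y)|$. Fubini's theorem yields
$$M_\varphi(X)=\int_{X^+}\int_{X_y}\frac{dM_\varphi(v)}{|N(v)|}\,dy\lesssim(rs)^{-k}\int_{X^+}|P(y)|\,dy .$$
By Cauchy–Schwarz, it remains to prove that $\int_{|y|\le3}|P(y)|^2dy\lesssim s^{2k}$.

Let $z_0+2\mathcal E$ be the John ellipsoid of $P(y)$, where $\mathcal E=-\mathcal E$, and let $z\in z_0+\mathcal E$. Put $P^*(z)=\{y':\beta(y',z)\le s\}$. For $y'\in P^*(z)$ and $a\in\mathcal E$,
$$(a|y'-y)=\beta(y',z)+\beta(y,z+a)-\beta(y,z)-\beta(y',z+a)\le2s .$$
Hence $|P^*(z)|\lesssim s^{2k}/|P(y)|$. Integrating over $z\in z_0+\mathcal E$ gives
$$|P(y)|^2\lesssim s^{2k}\int_{P(y)}\frac{dz}{|P^*(z)|}.$$
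Now integrate in $y$ and interchange the integrals. Since $z\in P(y)$ exactly when $y\in P^*(z)$, and $z$ stays in a fixed ball, the result is $O(s^{2k})$. $\square$

**Proposition 4.4.** *There is $\delta>0$, depending only on $n$, such that*
$$\int_SH\,\nu\,d\sigma\lesssim t^{2\delta}.$$

*Proof.* Choose $\rho=2^{-N}$ with $t\le\rho^4<16t$, and put $s=\rho^2$ and $r=\rho^{\gamma/(8k)}$.

*The corners.* We work on one slice. Since $\Re(\lambda+t\bar\lambda)-\varphi(v)=th\asymp t$ on $\Sigma$, (3.1) gives
$$H\lesssim t\,\Re F(v,\lambda+t\bar\lambda)\lesssim I(v,t)^{1/2}.$$
Divide the cubes of side $\rho$ into three classes.

If $\tau(Q)<\rho^3$, then $M_\varphi(Q)\lesssim\rho^{3k}$ by Lemma 1.6. These cubes have total mass $O(\rho^k)$.

If $\tau(Q)\ge\rho^3$ and $e(Q)\le\rho^{\gamma/2}|Q|$, then $t\le\tau(Q)$. Lemma 3.2 gives $H\lesssim\rho^{\gamma/4}$ on $Q\cap\mathcal Z'$, and $M_\varphi(\mathcal Z')\lesssim1$ by Lemma 1.6.

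By Proposition 3.4, the union $X$ of the remaining cubes has $|X^+|\lesssim|X|\lesssim\rho^{\gamma/2}$. So $M_\varphi(\mathcal Z'\cap X)\lesssim\rho^{\gamma/8}$ by Lemma 4.2.

Integrating over $u_n$, and adding the $n$ minors, we get
$$\int_{\mathcal Z}H\nu\,du\lesssim\rho^{\gamma/8}. \tag{4.5}$$

*Away from the corners.* Put $w=u/\lambda$ and $\theta=\arg\lambda$. Then $|w|\le1$ and $|\theta|\le\theta_0:=\arccos(1/R)<\pi/2$. With $(\mathbf e_j)$ the standard basis, the vectors $a^j=\mathbf e_j-w_j\zeta$ are bounded and satisfy $u\cdot a^j=0$. From (1.1),
$$-2i\,Y\theta=\frac{[\zeta]^2-2h}{\bar\lambda},\qquad Yw=-w,\qquad Y\bar w_j=\frac{[\zeta,a^j]+\lambda\bar w_j}{\bar\lambda}.$$
Consequently, on $\Sigma$,
$$\nu\lesssim m[\zeta]^2+\kappa,\qquad m\,(|Yw|+|Y\bar w|)\lesssim m+\sqrt{\nu\kappa}. \tag{4.6}$$

Take a smooth locally finite partition of unity $(\psi_\alpha)$ on $\mathbb C^n$, with supports of diameter at most $s$ and with $\sum|\nabla\psi_\alpha|\lesssim1/s$. Let $\theta_\alpha^-$ and $\theta_\alpha^+$ be the minimum and maximum of $\theta$ on $\{u\in S:w(u)\in\operatorname{supp}\psi_\alpha\}$, discarding $\alpha$ if this set is empty. Choose smooth functions $g_\alpha$ with $|g_\alpha|\le8r$ and $0\le g_\alpha'\le1$, such that $g_\alpha'=1$ within distance $r$ of $\theta_\alpha^\pm$. Put
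$$\Psi=\sum_\alpha\psi_\alpha(w)g_\alpha(\theta),\qquad\Psi'=\sum_\alpha\psi_\alpha(w)g'_\alpha(\theta)\in[0,1].$$

Apply (1.3) to $\chi H\Psi$. By (2.1), (2.4), (4.6) and Lemma 2.5,
$$\Big|\int\chi H\Psi'\,(Y\theta)\,m\,du\Big|\lesssim r\int_\Sigma\big(Hm+H\nu+|YH|m\big)du+\frac rs\int_\Sigma H\big(m+\sqrt{\nu\kappa}\big)du\lesssim r+\frac{r\sqrt t}{s}\lesssim r .$$
Multiply by $-2i$ and take real parts. Since $\Re(1/\bar\lambda)\gtrsim1$, (2.4) and (4.6) give
$$\int\chi H\Psi'\,\nu\,du\lesssim r+t. \tag{4.7}$$

Finally, suppose that $u\in\Sigma$ and $\Psi'(u)\ne1$. For some $\alpha$ we have $\psi_\alpha(w(u))>0$ and $\theta_\alpha^-+r<\theta(u)<\theta_\alpha^+-r$. Choose $u^\pm$ at which $\theta_\alpha^\pm$ are attained, so that $|w(u^\pm)-w(u)|\le s$. For $z\in K$ we have $\Re\,e^{i\theta_\alpha^\pm}(1-w(u^\pm)\cdot z)\ge0$. Therefore
$$\Re\big(e^{i(\theta_\alpha^\pm-\theta(u))}\,u\cdot(\zeta(u)-z)\big)\ge-O(s).$$
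The two angles have opposite signs, and their moduli lie between $r$ and $2\theta_0<\pi$. So $u$ satisfies (4.1) for a suitable $C_0(n,R)$, which we now fix. Thus $\Psi'=1$ on $\Sigma\setminus\mathcal Z$, and the proposition follows from (4.5) and (4.7). $\square$

## 5. Functional calculus on the numerical range: Convex bodies

We can now prove the main result. By scaling, it applies to every compact convex set with $0$ in its interior.

**Theorem 5.1.** *Let $n\ge2$, and let $K\subset\mathbb C^n$ be compact and convex, with $\mathbb B\subseteq K\subseteq R\,\mathbb B$. Let $T$ be any $n$-tuple of bounded operators with $W(T)\subseteq K$. Then, for every scalar or matrix valued polynomial $p$,*
$$\|p_s(T)\|\le C(n,R)\,\|Ep\|_K .$$

*Proof.* Let $f=Ep$, and assume $\|f\|_K\le1$. By (1.5),
$$p_s(T)=4\int_Sf(\zeta)\lambda^{1-n}\,\Re(A^{-1})\,m\,d\sigma-2\int_Sf(\zeta)\lambda^{1-n}(A^*)^{-1}m\,d\sigma .$$
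The values of $f$ commute with the positive operator $\Re(A^{-1})$. So the first term is bounded by Lemma 2.3 and the Cauchy–Schwarz inequality.

For the second term, put $f_t=f((1-t)\zeta)$ and $\Theta=(\Omega^*)^{-1}=(A^*+t\lambda)^{-1}$, and define
$$J(t)=(1-t)\int\chi\,\lambda^{1-n}f_t\,\Theta\,m\,du .$$
By homogeneity the second term is a fixed multiple of $J(0)$, while $J(1)=0$.

Let $\eta=L^{-1}\zeta$ and $B=\bar\eta\cdot(\zeta-T)$. By (1.1), $Y\Omega^*=B^*-(1-t)\lambda$. Also $(1-t)\partial_tf_t=-Yf_t$. Hence
$$(1-t)\,\partial_t(f_t\Theta)=-Y(f_t\Theta)-f_t\,\Theta B^*\Theta .$$
Using (1.3) and $(Y+n)\lambda^{1-n}=\lambda^{1-n}$, we find
$$J'(t)=\int\lambda^{1-n}f_t\,\big((Y\chi)\,\Theta-\chi\,\Theta B^*\Theta\big)\,m\,du. \tag{5.2}$$

Let $x,y$ be unit vectors. We have $|Y\chi|\,m\lesssim\nu$. By (2.1) and Proposition 4.4 for $\Omega^*$,
$$\int_\Sigma\|\Theta x\|\,\nu\,du\lesssim t^{\delta-1}.$$
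So the first part of (5.2) has a bounded integral over $0<t<1$.

In the second part we integrate by parts in $t$. Let $\tilde f_t=\int_0^tf_{t'}\,dt'$, so that $\|\tilde f_t\|\le t$. Then
$$\int_0^1f_t\,\Theta B^*\Theta\,dt=\big(\tilde f_t\,\Theta B^*\Theta\big)\Big|_{t=1}+\lambda\int_0^1\tilde f_t\,\big(\Theta B^*\Theta^2+\Theta^2B^*\Theta\big)\,dt .$$
Since $\|T_j\|\le2R$, we have $\|B\|\,m\lesssim\nu$, so the boundary term contributes $O(1)$. With $G$ formed from the vector $y$,
$$|\langle\tilde f_t\,\Theta B^*\Theta^2x,y\rangle|\le t\,\|\Theta x\|\,\|\Omega^{-1}B\Omega^{-1}y\|\le t\,\|\Theta x\|\,[\zeta]\,[G].$$
By Proposition 4.4 and Lemma 2.5, the integral of this against $m\,du$ over $\Sigma$ is at most a constant times
$$\Big(\int_\Sigma t^2\|\Theta x\|^2\nu\,du\Big)^{1/2}\Big(\int_\Sigma[G]^2m\,du\Big)^{1/2}\lesssim t^{\delta-1}.$$
The term $\Theta^2B^*\Theta$ is handled in the same way, interchanging $x$ with $y$ and $\Omega$ with $\Omega^*$. As $t^{\delta-1}$ is integrable, $\|J(0)\|\lesssim1$. $\square$

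The theorem says that $Ep\mapsto p_s(T)$ is completely bounded on a subspace of $C(\partial K)$. Every such map has the form $V_1^*\pi(\cdot)V_2$, with $\pi$ a $*$-representation and $\|V_1\|\|V_2\|$ equal to the completely bounded norm [13, Ch. 8]. This gives a dilation theorem.

**Corollary 5.3.** *Under the hypotheses of Theorem 5.1, there are a commuting normal tuple $N$ with spectrum in $\partial K$, and operators $V_1,V_2$ with $\|V_1\|\|V_2\|\le C(n,R)$, such that for $u$ near $0$,*
$$(I-u\cdot T)^{-1}=V_1^*(I-u\cdot N)^{-n}V_2 .$$

**Remark.** If $K$ is circular, the constant may be taken to be $2$. Choose the smooth approximation circular as well. Then $\lambda=h$ and $\zeta(e^{i\theta}u)=e^{-i\theta}\zeta(u)$, and $2h^{-n}m\,d\sigma$ is a circle invariant probability measure. Averaging (1.5) over circles writes $p_s(T)$ as an average of the operators $f_u(u\cdot T/h(u))$, where $f_u(\tau)=(Ep)(\tau\zeta(u))$. Each $u\cdot T/h(u)$ has numerical radius at most $1$, so by Okubo and Ando [11] it is similar to a contraction with condition number at most $2$.

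**Example.** The order of $E$ cannot be lowered for $K=\mathbb B$. On homogeneous polynomials of degree $d$, $E$ is multiplication by $N_d=\binom{d+n-1}{n-1}$. Ryll and Wojtaszczyk [15] construct homogeneous polynomials $q$ of degree $2d$ with $\|q\|_{\mathbb B}\le1$ and $\|q\|_{L^2(\sigma)}\ge c_n>0$. On $(\mathbb C^n)^{\otimes d}$ define
$$My=N_d\int_Sq(\xi)\,\langle y,\xi^{\otimes d}\rangle\,\bar\xi^{\otimes d}\,d\sigma(\xi).$$
This is a contraction, because $N_d\int|\langle y,\xi^{\otimes d}\rangle|^2d\sigma\le\|y\|^2$.

Let $u\cdot T$ be the block shift along
$$\mathbb C\to\mathbb C^n\to\cdots\to(\mathbb C^n)^{\otimes d}\to\cdots\to\mathbb C^n\to\mathbb C$$
that tensors with $u$ in each of the first $d$ steps, the last of these followed by $M$, and pairs one factor bilinearly with $u$ in each remaining step. Then $\|u\cdot T\|\le|u|$, so $W(T)\subseteq\mathbb B$.

For $p$ homogeneous of degree $2d$, the corner entry of $p_s(T)$ is $N_d\int q(\xi)p(\bar\xi)\,d\sigma$, as one checks on $p=(u\cdot z)^{2d}$. Taking $p(z)=\overline{q(\bar z)}$ gives $\|p_s(T)\|\gtrsim d^{\,n-1}\gtrsim\|Ep\|_{\mathbb B}$.

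## 6. Degenerate convex sets

In one variable the constant does not depend on the convex set, and the set need not have interior. Both facts fail for Theorem 5.1.

**Proposition 6.1.** *Let $n\ge2$, and let $\Delta$ be the closed unit disk of $\mathbb R^2\times\{0\}\subset\mathbb C^n$. There is a tuple of Hermitian $3\times3$ matrices with $W(T)\subseteq\Delta$ for which no inequality $\|p_s(T)\|\le C\|Ep\|_\Delta$ holds. Consequently the best constants for the centrally symmetric bodies $\Delta+\epsilon\mathbb B$ tend to infinity as $\epsilon\to0$.*

*Proof.* Define $T$ by
$$u\cdot T=\begin{pmatrix}0&u_1&u_2\\u_1&0&0\\u_2&0&0\end{pmatrix}.$$
Then $W(T)\subseteq\Delta$. If the inequality held, there would be a finite matrix valued measure $\mu$ on $\Delta$ with $p_s(T)=\int Ep\,d\mu$. For nonzero $\xi\in\mathbb R^2\times\{0\}$ this gives
$$(I-i\tau\,\xi\cdot T)^{-1}=\int_\Delta(1-i\tau\,\xi\cdot z)^{-n}d\mu(z),$$
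first for small real $\tau$, and then for all real $\tau$ by analyticity.

Let $\tau\to\infty$. The left side tends to the orthogonal projection onto the line through $(0,\xi_2,-\xi_1)$. The right side tends to $\mu\{z:\xi\cdot z=0\}$, which equals $\mu\{0\}$ for all but countably many directions $\xi$. This is impossible, since different directions give different projections. $\square$

If all derivatives are allowed, the dependence on $K$ can be traded for a logarithm. Write $\|p\|_j=\max_{|\alpha|\le j}\|\partial^\alpha p\|_K$.

**Proposition 6.2.** *Let $n\ge 2$, let $K\subseteq\mathbb B$ be any compact convex set, and let $W(T)\subseteq K$. For every matrix valued polynomial $p$ and every $0<\epsilon\le1$,*
$$\|p_s(T)\|\le C_n\big(\log(e/\epsilon)\,\|p\|_{n-1}+\epsilon\,\|p\|_n\big).$$

*Proof.* Approximate $K$ as in Section 1, and translate so that $0$ is an interior point. The proof of Lemma 2.3 uses only the outer radius of $K$. On $S$ we have
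$$|\langle gA_t^{-n}x,y\rangle|\le\|g\|\,t^{2-n}\,\|A_t^{-1}x\|\,\|(A_t^*)^{-1}y\|$$
for matrix valued $g$. So that lemma gives
$$\Big\|\int_SgA_t^{-n}m_t\,d\sigma\Big\|\le C_n\,t^{1-n}\sup_S\|g\|. \tag{6.3}$$

Let $g_j$ be the Taylor polynomial of $p$ of order $j$ at $\zeta$, evaluated at $\zeta+tb$, and put $\Phi_j(t)=2\int_Sg_jA_t^{-n}m_t\,d\sigma$. By (1.5), $\Phi_j(0)=p_s(T)$.

Since $D\zeta_t=0$, we have $D\zeta=-D(tb)$. This is bounded on $S$, because $L_t\ge t/2$. The Taylor sum telescopes under $D$:
$$Dg_j=\frac1{j!}\,d^{j+1}p(\zeta)(tb,\dots,tb,D\zeta).$$
By (2.2) with $q=n$, and (6.3), we get $\|\Phi_j'(t)\|\le C_nt^{j+1-n}\|p\|_{j+1}$. Use this with $j=n-1$ on $[0,\epsilon]$ and with $j=n-2$ on $[\epsilon,1]$. The remaining terms, $\Phi_{n-1}(\epsilon)-\Phi_{n-2}(\epsilon)$ and $\Phi_{n-2}(1)$, have norm at most $C_n\|p\|_{n-1}$ by (6.3). $\square$

We have not settled the following, even for pairs of Hermitian matrices.

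**Question 6.4.** Can the right side in Proposition 6.2 be replaced by $C_n\|p\|_{n-1}$?
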